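# A constraint on scalar-tensor theories that is independent of the equation of state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scalar-tensor theories with a large positive quadratic coupling $\beta$ pass weak-field tests, but can destabilize stars whose core pressure exceeds a third of the energy density. Constraints proposed on this basis have relied on particular equations of state. We prove bounds that hold for all of them. A static spherical star with no growing scalar mode has $M/R<0.3405+7.4\,\beta^{-3/2}$ if $\beta\ge50$, and $M/R<1/3$ if $\beta\ge3000$. We also find the exact compactness threshold above which a measurement constrains $\beta$, and show that the largest stable compactness approaches it at the rate $\beta^{-2/3}$. For a quadratic coupling function, the same bounds hold for nodeless scalarized stars with nonincreasing density.

## I. Introduction

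Scalar-tensor theories (STTs) can agree with general relativity (GR) in the solar system and still differ from it inside neutron stars. With one massless scalar field, the Einstein-frame action is

$$S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big(R-2\nabla_\mu\phi\nabla^\mu\phi\big)+S_m\big[\Psi_m;e^{2a(\phi)}g_{\mu\nu}\big].\tag{1}$$

We take $a(\phi)=\frac12\beta\phi^2+\dots$ about the asymptotic value $\phi=0$. Sufficiently negative $\beta$ causes spontaneous scalarization [1] and is excluded by pulsar timing [2]. Positive $\beta$ can cause an instability where the trace $T=3p-\epsilon$ is positive [3].

Mendes [4] proposed using this instability to bound $\beta$ from above. For five equations of state (EOS), she found that it requires $M/R\gtrsim0.27$, and that it first appears at $\beta$ between 11 and 25. Later work followed its evolution for chosen EOS [5,6] and studied the scalarized solutions [6–8]. A survey of parametrized EOS located the sign change of the central trace at $M/R=0.262^{+0.011}_{-0.017}$ [9]. As far as we know, no upper bound on $\beta$ valid for every EOS has been obtained.

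The closest analytic results concern GR alone. Buchdahl's bound $M/R\le4/9$ [10] was sharpened by Heinzle to $7/18$ for stars with $p<\epsilon/3$ [11]. Bondi [12] studied such stars numerically, using a radiation core inside a constant-density envelope, and found a maximum near $0.32$. These results assume a sign for $T$, which scalar stability does not guarantee.

In this paper we bound the compactness $C$ directly from scalar stability. We call a star *admissible* if its density does not increase outward and it is either a GR star with no growing scalar mode or a nodeless scalarized star (see Sec. II). We prove two results.

**(A)** Every admissible star satisfies

$$C<0.3405+7.4\,\beta^{-3/2}\quad(\beta\ge50),\qquad C<1/3\quad(\beta\ge3000).\tag{2}$$

**(B)** Let $C_B$ be the largest compactness of Bondi's core-envelope stars, and $C_{\max}(\beta)$ the supremum over admissible stars. Then $7/23\le C_B<1/3$, and there are constants $c_1,c_2>0$ such that, for all large $\beta$,

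$$c_1\beta^{-2/3}\le C_{\max}(\beta)-C_B\le c_2\beta^{-2/3}.\tag{3}$$

The lower bound is realized by unscalarized stars.

Section II reduces the problem to a planar system, and Secs. III and IV prove (A) and (B). Section V supplies two facts about scalarized stars, and Sec. VI gives our conclusions. We set $c=G=1$.

## II. Stellar Stability in Scalar-Tensor Theories

The field equations are

$$G_{\mu\nu}=8\pi T_{\mu\nu}+2\nabla_\mu\phi\nabla_\nu\phi-g_{\mu\nu}(\nabla\phi)^2,\qquad\Box\phi=-4\pi a'(\phi)\,T.\tag{4}$$

We consider regular, asymptotically flat perfect-fluid stars of radius $R$, with

$$ds^2=-N^2dt^2+B^{-2}dr^2+r^2d\Omega^2,\qquad B^2=1-2u,\qquad u=m/r .$$

The Einstein-frame pressure $p$ is positive inside the star. The density $\epsilon\ge0$ is piecewise smooth and nonincreasing, and may jump. Such a star is admissible in either of two cases:

1. $\phi=0$, and there is no growing scalar mode. Here any EOS with $\epsilon$ nondecreasing in $p$ is allowed, and the higher-order terms of $a(\phi)$ are arbitrary.
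2. $a=\beta\phi^2/2$ exactly, and $\phi>0$ everywhere.

We define $C$ as the ADM mass $M$ divided by the physical radius $e^{a}R$. In case 1 it equals $u_R\equiv u(R)$. We will bound $u_R$, and Sec. V shows that the bounds carry over to $C$ in case 2.

In both cases the equation

$$\Box\psi=-4\pi\beta T\psi\tag{5}$$

has a regular, static, spherical solution $\psi>0$. In case 1, Eq. (5) governs scalar perturbations [3], and by Sturm's oscillation theorem the existence of $\psi$ is equivalent to the absence of growing modes. In case 2 we take $\psi=\phi$.

Let a dot denote $d/d\tau=rB\,d/dr$, so that $\tau$ ranges over the real line. Define

$$v=4\pi r^2p,\quad w=4\pi r^2\epsilon,\quad\mathcal T=3v-w,\quad\sigma=\dot\phi,$$
$$D=\dot N/N,\quad Y=B+D,\quad Q=Y^2-1-2D^2 .$$

For $\sigma=0$, $u$ and $v$ are Bondi's variables and $Y=(1-u+v)/\sqrt{1-2u}$ labels his parabolas [12]. Einstein's equations become

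$$Y^2=1+D^2+2v+\sigma^2,\quad\text{that is,}\quad BD=u+v+\sigma^2/2,\tag{6}$$

$$\dot B=u-w-\sigma^2/2,\qquad\dot Y=Q-2\sigma^2 .\tag{7}$$

Hydrostatic equilibrium and the monotonicity of $\epsilon$ give

$$\dot v=2Bv-(w+v)D+\mathcal T\dot a,\qquad\dot w\le2Bw,\qquad w\le3u .\tag{8}$$

Thus $D\ge0$ and $Y\ge1$. Also, $Q\ge0$ implies $B\ge Y-\sqrt{(Y^2-1)/2}\ge1/\sqrt2$, so

$$Q\ge0\ \Longrightarrow\ u\le1/4.\tag{9}$$

Since $\psi>0$, the function $z=\dot\psi/(\beta\psi)$ is finite for all $\tau$. It obeys

$$\dot z=-\beta z^2-Yz-\mathcal T .\tag{10}$$

With $y=Y-1$ and $\eta_0=3-Y-2B$, Eqs. (6) and (7) give

$$\dot\eta_0=3y-Y\eta_0-2\mathcal T .\tag{11}$$

The trace can now be eliminated between Eqs. (10) and (11). Put

$$\eta=\eta_0-2z,\qquad\Delta=\tfrac12(3y+\eta)=D-z,\qquad S=3y-Y\eta .$$

Then

$$\dot y=2y+y^2-2(\Delta+z)^2-2\sigma^2,\qquad\dot\eta=S+2\beta z^2 .\tag{12}$$

The EOS has disappeared from this system. Every star starts at $y=\eta=0$. It keeps $\eta\ge0$, because $d(rN\eta)/d\tau=rN(3y+2\beta z^2)\ge0$.

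## III. Explicit Bounds for an Arbitrary EOS

### A. Barriers

We look for curves that solutions of Eq. (12) cannot cross, a method used in GR in Refs. [11–13]. Let $\Psi(\eta)$ be $C^1$ on $[0,\infty)$, with slope $\kappa\ge0$. Assume that either $\Psi(0)>0$, or $\Psi(0)=0$ and $\kappa(0)=1$.

Let $G=y-\Psi(\eta)$ and $\gamma=\beta\kappa/(1+\beta\kappa)$. Since $(\Delta+z)^2+\beta\kappa z^2\ge\gamma\Delta^2$, we have

$$\dot G\le\Omega(y,\eta)\equiv2y+y^2-\kappa S-2\gamma\Delta^2 .\tag{13}$$

Expanding in $y$,

$$\Omega(\Psi+G,\eta)=\Omega(\Psi,\eta)+\mu G+(1-\tfrac92\gamma)G^2,\qquad\mu=2Y-6\gamma\Delta-\kappa(3-\eta),\tag{14}$$

with $\mu$ evaluated on the curve. We call $\Psi$ a *barrier* if $\Omega(\Psi,\eta)\le0$ for all $\eta$.

*Every admissible star satisfies $y\le\Psi(\eta)$ for every barrier $\Psi$.* If $\Psi(0)>0$, this is clear near the center. Otherwise $G\to0$ and $\mu\to-1$ as $\tau\to-\infty$. A positive value of $G$ near the center would then grow inward, which is impossible. Gronwall's inequality keeps $G\le0$ at all larger radii.

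By Eq. (11), the same argument applies to any GR star with $T\le0$, on taking $\gamma=1$ and replacing $\eta$ by $\eta_0$. We write $\Omega_\infty$ for $\Omega$ with $\gamma=1$, so that

$$\Omega=\Omega_\infty+\frac{2\Delta^2}{1+\beta\kappa}.$$

Two computations will be useful. First, on the parabola $y=\eta-b\eta^2$,

$$\Omega_\infty=-(6-5b)\eta^2+b(7-6b)\eta^3-\tfrac32b^2\eta^4 .\tag{15}$$

Second, a barrier may be continued along its tangent from any point where $\kappa\le0.16$, $\beta\kappa\ge8$ and $Y\le3\Delta$. The last inequality persists along the tangent, and there

$$\frac{d\Omega}{d\eta}=3\kappa(1-\kappa)Y+2\kappa^2\Delta-2\gamma(1+3\kappa)\Delta\le\Big(\tfrac{11}3\kappa+2\kappa^2-\tfrac{16}9\Big)\Delta<0 .$$

### B. Two bounds on $Y$

Since $Y\to1$ at both ends, it attains a maximum $Y_m=1+y_m$. By Eq. (8), $\mathcal T>-3/2$. Therefore

$$z\ge-\zeta_1,\qquad\zeta_1=Y_m/\beta+\sqrt{3/(2\beta)},$$

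because below this value Eq. (10) drives $z$ to $-\infty$ at finite $\tau$.

At the maximum of $Y$ we have $Q\ge0$. If $y_m\ge0.195$, then at that point

$$\eta=2D-3y-2z\le\sqrt{2y_m(2+y_m)}-3y_m+2\zeta_1\le0.341+2\zeta_1 .\tag{16}$$

If $y_m<0.195$, both bounds below hold trivially.

*The case $\beta\ge50$.* Take $b=7/6$ and $x=b\eta$, so that $\kappa=1-2x$. Follow this parabola until $\kappa=8/\beta$. By Eq. (15), the barrier condition is

$$1+\beta(1-2x)\ge\frac{(4-3x)^2}{1/3+3x^2}.$$

For $x\ge0.42$ the right side is less than 9, so the condition holds. For $x\le0.42$ it suffices to check $\beta=50$, where it reads

$$1-\tfrac{28}3x+144x^2-300x^3\ge0 .$$

On $[0,0.3]$ this cubic is at least $1-\frac{28}3x+54x^2>0$. On $[0.3,0.42]$ it is concave, with endpoint values $3.06$ and $0.255$.

At the end of the parabola $\eta\ge0.36$ and $y>0.2$, so $Y\le3\Delta$ and we may continue along the tangent. The whole barrier lies on or below this line, $y=\frac3{14}(1-\kappa)^2+\kappa\eta$. Equation (16) then gives

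$$y_m\le\frac3{14}+\frac8\beta\left[-0.0875+\frac{12/7+2Y_m}\beta+\sqrt{\frac6\beta}\right].$$

Dropping the negative term shows that $Y_m<1.29$. The first two terms in brackets therefore have a negative sum, and

$$Y_m\le\tfrac{17}{14}+19.6\,\beta^{-3/2}<1.3 .\tag{17}$$

*The case $\beta\ge3000$.* Put $s=0.35-\eta$ and

$$\Psi=10^{-5}+\begin{cases}\eta-\frac65\eta^2,&0\le\eta\le\frac14,\\0.195-2s^2,&0.005\le s\le0.1.\end{cases}$$

On the first piece $\kappa\ge0.4$. Before the shift by $10^{-5}$,

$$\Omega\le\frac{\eta^2}{150}-0.24\eta^3<10^{-6},\qquad\mu=-1-1.8\eta+6\eta^2+6(1-\gamma)\Delta<-0.99 .$$

By Eq. (14), the shift makes $\Omega$ negative.

On the second piece, before the shift, $2\Delta^2<0.44$ and

$$\Omega_\infty=-0.0090875+0.268s-4.45s^2+15.2s^3-6s^4 .$$

The shift adds less than $3\times10^{-5}$, so it suffices that

$$(1+12000s)(0.009-0.268s+2.93s^2)\ge0.44 .$$

For $s\ge0.02$ the two factors are at least $241$ and $0.0028$. For $0.005\le s\le0.02$, dropping $2.93s^2$ leaves a concave function whose endpoint values exceed $0.46$.

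We continue along the tangent at $s=0.005$, where $\kappa=0.02$ and $Y\le3\Delta$. Since $\zeta_1<0.0228$, Eq. (16) gives $y_m\le0.19506+0.02(2\zeta_1-0.009)$. Hence

$$Y_m<1.196 .\tag{18}$$

### C. The compactness

We may assume $u_R>1/4$. Then $Q<0$ at the surface by Eq. (9), whereas $Q>0$ near the center. Beyond the last interior zero of $Q$, consider $Z=B+2u/D$, which is constant in a homogeneous GR star. Equation (7) gives

$$D^2\dot Z=Q(w-3u)+\tfrac12\sigma^2(8u+Q).$$

The first term is nonnegative. So is the second. Indeed, Eqs. (6) and (17) give $D<1$. If $B\ge1/2$, then $8u+Q=6u+D(2B-D)\ge0$. Otherwise $8u>3>D^2\ge-Q$.

At the zero of $Q$, $Z=3Y-\sqrt{8(Y^2-1)}$, which decreases with $Y$ for $Y<3$. At the surface, $Z\le3B$ by Eq. (6). Hence

$$u_R\le f(Y_m),\qquad f(Y)=\frac12-\frac1{18}\Big[3Y-\sqrt{8(Y^2-1)}\Big]^2 .\tag{19}$$

The function $f$ is increasing and concave, with $f(17/14)<0.3405$ and $f'(17/14)<0.374$. It equals $1/3$ at $Y=3\sqrt3-4>1.196$. Equations (17)–(19) prove (A).

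## IV. Threshold and Parameter Space of the Instability

### A. Trace condition

Consider the regular GR solution with $p=\epsilon/3$. It has $z=0$, $\dot y=Q$ and $\dot\eta=S$, and $\kappa=Q/S\to1$ at the center. We follow it up to the first zero of $Q$.

On this arc $S>0$, because $\dot S=(3-\eta)Q-YS$ and $3-\eta=Y+2B>0$. The zero of $Q$ is reached at finite $\tau$. Otherwise $y$ and $\eta$ would converge monotonically to the equilibrium $Y=3/\sqrt7$, $\eta=3-\sqrt7$, which is the singular solution of Ref. [14]. This is impossible, since the linearization there has trace $-3/\sqrt7$ and determinant 2, and so has complex eigenvalues.

Since $w-u=(Q+S)/2>0$, the variable $u$ increases along the arc. We can therefore write the arc as $y=\Psi_0(\eta)$ or as $Y=F(u)$. We mark its endpoint with an asterisk and extend both functions by constants beyond it. Then $\Omega_\infty=0$ on the arc and $\Omega_\infty\le0$ beyond it.

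We need two further properties, with $\gamma=1$:

$$0\le\kappa\le1,\qquad\mu\le-\mu_0<0,\tag{20}$$

for some constant $\mu_0$. The first follows from

$$\dot\kappa=\kappa\,[3Y-6\Delta-\kappa(3-\eta)]-2\Delta,$$

which is negative whenever $\kappa\ge1$. It implies $y\le\eta$, and hence $S\le\Delta$.

For the second, the identity $\Delta(2Y-6\Delta)=3Q-S$ gives

$$\mu=(3\kappa-1)S/\Delta-\kappa(3-\eta).$$

This is negative for $\kappa\le1/3$. For $\kappa>1/3$ it is at most $\kappa\eta-1$, which is negative because $3-\eta\ge1+\sqrt2$. Finally, $\mu\to-1$ at the center, and $\mu$ decreases beyond the endpoint.

Set $\Psi_0(\eta)=\eta$ for $\eta<0$. At fixed $B$, the expression $y-\Psi_0(\eta_0)$ increases with $Y$ at a rate of at least 1, and it vanishes at $Y=F(u)$. Thus, for $\delta\ge0$,

$$y\le\Psi_0(\eta_0)+\delta\ \Longrightarrow\ Y\le F(u)+\delta .\tag{21}$$

In particular, every GR star with $T\le0$ has $Y\le F(u)$.

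### B. Stars with a positive trace

We now show that admissible stars with $\beta\ge50$ satisfy

$$Y\le F(u)+c\,\beta^{-2/3}\tag{22}$$

at every radius. Here and below, $c$ stands for constants independent of the star and of $\beta$.

Let $\zeta=4\beta^{-2/3}$. We first claim that $z\ge-\zeta$ wherever $\mathcal T\ge0$. Suppose instead that $\mathcal T\ge0$ and $z<-\zeta$ at $\tau=0$.

While $z<0$ we have $\dot a\le0$, since $\dot a$ is either zero or $\beta^2\phi^2z$. Wherever $\mathcal T<0$, Eqs. (6), (8) and (17) then give

$$\dot{\mathcal T}\ge(2B+3D+3\dot a)\mathcal T-12vD\ge4\mathcal T-4 .$$

Density jumps only raise $\mathcal T$. Hence $\mathcal T\ge1-e^{4\tau}\ge-8\tau$ for $0\le\tau\le2/(\beta\zeta)$, an interval shorter than $1/4$.

On this interval, $z\le-\zeta$ implies that both $8\tau$ and $Y|z|$ are at most $\beta z^2/4$. Equation (10) then gives $\dot z\le-\beta z^2/2$, so $z$ diverges before the interval ends. This contradiction proves the claim.

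Now put $\hat z=\max(z,-\zeta)$ and $\hat\eta=\eta_0-2\hat z$. Where $z<-\zeta$, we have just shown that $\mathcal T<0$. Equations (11) and (12) therefore give, almost everywhere,

$$\dot{\hat\eta}\ge3y-Y\hat\eta .$$

In particular, $\hat\eta\ge0$.

The quantity $\hat\Delta=(3y+\hat\eta)/2=D-\hat z$ is nonnegative and at most $D+\zeta$. Thus it is bounded, and $D^2\ge\hat\Delta^2-2\zeta\hat\Delta$. For $G=y-\Psi_0(\hat\eta)$, Eqs. (14) and (20) give

$$\dot G\le\Omega_\infty(y,\hat\eta)+4\zeta\hat\Delta\le-\mu_0G+c\zeta\qquad(G\ge0).$$

Since $G\to0$ at the center, $G\le c\zeta/\mu_0$. Also $\hat\eta\le\eta_0+2\zeta$ and $\kappa\le1$, so Eq. (21) yields Eq. (22).

### C. The outer layers

By an *envelope* we mean a GR solution of constant density that starts with $v>0$, $Q\ge0$ and $u<w\le3u$. Along it, the index

$$I=(3u-w)\sqrt w$$

is constant, and $d(w-u)/d\tau=B(w+u)>0$. Thus $w=W_I(u)$, the larger root of the equation defining $I$, and

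$$\frac{dY}{du}=\frac Q{B\,(W_I-u)} .\tag{23}$$

An envelope has a regular surface, at a compactness that we call $\Gamma$. To see this, note that $v/[(w+v)B]$ decreases at the rate $u/B^2$, while $1/B$ increases at a rate of at most $2u/B^2$. The pressure crosses zero transversally, so $\Gamma$ depends smoothly on the initial data.

From $\dot Q=2(B-D)Q-4D(w-u)$ we see that $Q$ changes sign exactly once, at some $u=u_1\le1/4$. Moreover,

$$Q+4(w-u)>0,\tag{24}$$

since at a zero its derivative would be $4[B(3u-w)+D(w-u)]>0$.

In an admissible star, Eqs. (7) and (8) show that $u$ increases and $I$ is nondecreasing wherever $w>u$. Along the radiation arc, $I$ increases strictly from $0$ to a value $I_*$.

*Bondi's stars* consist of a piece of this arc, joined with continuous density to an envelope. They have $T\le0$ and are labeled by $I\in(0,I_*]$. We define $C_B$ as the supremum of their compactness.

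To avoid the singular point at the center, choose a small $u_c>0$. For $I\in[0,I_*]$, let $u_0(I)$ be the larger of $u_c$ and the value of $u$ at which the arc has index $I$. Consider the envelope of index $I$ that starts at $u_0$ with $Y=F(u_0)+\delta$, for small $\delta\ge0$. It starts with $Q\ge0$, since $\partial Q/\partial Y=4B-2Y>0$ there. Denote its profiles by $Y_I(u)$ and $Q_I(u)$, and its compactness by $\Gamma_\delta(I)$.

At $\delta=0$, the envelopes with $u_0>u_c$ are Bondi's. As $u_c\to0$, the others converge to the homogeneous star with central pressure $\epsilon/3$. Indeed, at fixed $\epsilon$ their inner radius tends to zero, while the pressure there tends to $\epsilon/3$ and the enclosed mean density to $\epsilon$. That star has $C=5/18$ and $Y<1.2$.

We fix $u_c$ so that these other envelopes have $\Gamma_0<0.3$ and $Y<1.3$. For small $\delta$, all the envelopes then have $Y<\sqrt2$, and

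$$\Gamma_\delta(I)\le\max(0.3,C_B)+c\delta .\tag{25}$$

*If an admissible star has $u_R>1/4$ and $Y\le F(u)+\delta$ everywhere, then $u_R\le\Gamma_\delta(I)$ for some $I$.* To prove this, we find an $I$ and an outer part of the star on which

$$Q_I(u)\,[w-W_I(u)]\ge0,\tag{26}$$

and at whose inner edge $Y\le Y_I(u)$.

Let $\bar I$ maximize the peak value of $Y_I$. On the curve $Q=0$, $u$ increases with $Y$ for $Y<\sqrt2$, so $\bar I$ also maximizes $u_1(I)$. Consider the last interior point of the star at which $u=u_1(\bar I)$. There are two cases.

1. *There $w\le W_{\bar I}(u)$.* Take $I=\bar I$ and the part of the star outside this point. The star cannot later cross above $W_I$, because its index is nondecreasing where $w>u$. Also $Q_I\le0$ on this part, so Eq. (26) holds. At the inner edge, $Y\le F(u_*)+\delta$, which is at most the peak of $Y_{I_*}$, and hence at most that of $Y_{\bar I}$.

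2. *There $w>W_{\bar I}(u)$.* Follow the star inward, letting $w$ sweep through any jump. While $u\ge u_1(I)$, with $I$ the current index, we keep $w>u$, because $w=u$ would require $u=(I/2)^{2/3}<u_0(I)$. Thus $u$ decreases and $I$ does not increase. Since $u_1\ge u_c$, we reach a point with $u=u_1(I)$. Fix this $I$. Outside this point $u\ge u_1(I)$ and $w\le W_I(u)$. Inside it $w\ge W_I(u)$, until $u$ has fallen to $u_0(I)$, which we take as the inner edge. Equation (26) holds, and $Y\le F(u_0)+\delta=Y_I(u_0)$ at the edge.

In either case, Eqs. (7) and (23) show that $e=Y-Y_I(u)$ obeys

$$\dot e=(4B-Y-Y_I)\,e-Q_I\frac{w-W_I}{W_I-u}-\sigma^2\left[2+\frac{Q_I}{2(W_I-u)}\right].$$

The last two terms are nonpositive by Eqs. (26) and (24), so $e\le0$ persists. If $u$ reached $\Gamma_\delta(I)$ inside the star, Eq. (6) would give $2v+\sigma^2\le0$ there, contradicting $p>0$. This proves the statement.

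With $\delta=0$, it follows that admissible GR stars with $T\le0$ have $C\le\max(0.3,C_B)$. One such star is Tolman's solution IV [15] with parameter $k=2/23$. In terms of $\xi\propto r^2$, it has

$$u=\frac{\xi(1+k+\xi)}{2(k+2\xi)},\qquad v=\frac{\xi(1-k-3\xi)}{2(k+2\xi)},$$
$$\mathcal T=-3\xi\,\frac{(k-2\xi)^2}{(k+2\xi)^2},\qquad\frac{dp}{d\epsilon}=\frac{k+2\xi}{5k+2\xi}.$$

Its surface lies at $\xi=u=7/23>0.3$. Therefore $C_B\ge7/23$, and $C_B$ is attained at some $I>0$.

Bondi's stars are admissible for every $\beta$, so Eqs. (18) and (19) give $C_B<1/3$. Finally, Eqs. (22) and (25) give the upper bound in Eq. (3).

### D. Optimality

We first show that the most compact Bondi star has $I<I_*$. Take $I=I_*-\iota$ with $\iota$ small. The junction moves by $O(\iota)$ through a region where $Q=O(\iota)$, so $Y_I(u_*)$ changes only by $O(\iota^2)$. On the other hand, $W_I$ increases at first order. Since $Q<0$ for $u>u_*$, Eq. (23) shows that $Y_I$, and hence $\Gamma$, increases at first order.

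The optimal junction $u_0$ therefore has $Q>0$. There $W_I$ crosses the radiation value of $w$ transversally from below. By Eq. (23), $Y_I-F$ has a nondegenerate maximum, equal to zero, at $u_0$.

Now raise $Y_I(u_0)$ by $\ell^2$, keeping $I$ fixed. Solutions of Eq. (23) are strictly ordered, so for small $\ell$ the compactness is at least $C_B+c\ell^2$, with $c>0$. Continued inward, the new envelope meets the radiation arc at a distance of order $\ell$ from $u_0$. We attach the radiation core there. The density drops outward at this junction, so it is nonincreasing.

It remains to check stability. In the core $z=0$. Measure $\tau=\ell x$ from the junction. In the envelope $\dot{\mathcal T}=(2B+3D)\mathcal T-12vD$, so for bounded $x$,

$$\mathcal T=L\ell\,(x_0-x)+O(\ell^2),$$

with constants $L,x_0>0$. Writing $z=\ell^2\chi$ and $\lambda=\beta\ell^3$, Eq. (10) becomes

$$\frac{d\chi}{dx}=-\lambda\chi^2-L(x_0-x)+O(\ell),\qquad\chi(0)=0 .$$

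For $\lambda=\ell=0$ the solution is $\chi=L(x^2/2-x_0x)$, which is positive at $x=3x_0$. By continuity, for some fixed $\lambda>0$ and all small $\ell$, the solution is finite on $[0,3x_0]$ and positive at the endpoint.

Farther out $T\le0$, so $\psi$ keeps increasing and never vanishes. The star thus has no growing scalar mode. Taking $\ell=(\lambda/\beta)^{1/3}$ proves the lower bound in Eq. (3).

## V. Comments on Scalarization

The growth of a scalar mode need not destroy a star, since the star may scalarize instead [6]. This is why we included case 2 in Sec. II. Two points about that case remain.

The first is the relation between $C$ and $u_R$. Outside the star, Eqs. (4), (6) and (7) give

$$\dot D=-YD,\qquad\dot\sigma=-Y\sigma,\qquad\frac d{d\tau}\frac NB=\frac{\sigma^2N}{B^2}.$$

Hence $rND=M$, $N\le B$ and $\phi(R)\ge|\sigma(R)|/Y_m$. Using Eq. (6) at the surface,

$$C=e^{-a}ND\le\frac{u_R+\sigma^2/2}{1+\beta\sigma^2/(2Y_m^2)}\le\max\left(u_R,\frac{Y_m^2}\beta\right).$$

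For $\beta\ge50$ the second entry is less than $0.04$, so all our bounds on $u_R$ hold for $C$.

The second is the assumed monotonicity of the Einstein-frame density $\epsilon=e^{4a}\tilde\epsilon$, where tildes denote physical (Jordan-frame) quantities. *It holds for every nodeless star, provided $\tilde\epsilon$ is nondecreasing in $\tilde p$, and $\tilde p/\tilde\epsilon$ never decreases once it has reached $1/3$.* For a polytropic segment with $\tilde p\le\tilde\epsilon$, the ratio increases whenever the adiabatic index is at least 2.

To see this, let $h=\int d\tilde p/(\tilde\epsilon+\tilde p)$. By assumption, $T<0$ exactly when $h$ is below some value $h_*$. Equilibrium makes $h+a+\ln N$ constant, so

$$\frac{d}{d\tau}\big(rN\dot h\big)=-rN\big(w+3v+\beta\sigma^2-\beta^2\phi^2\mathcal T\big).$$

Suppose $\dot h>0$ at a point with $T<0$. Going inward, $T$ would stay negative and $rN\dot h$ would grow, contradicting regularity at the center. The region $T<0$ is therefore an outer shell in which $h$ decreases.

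The flux $rN\dot\phi$ starts at zero, does not increase in the core, increases in the shell, and ends at a negative value. So $\dot a\le0$ everywhere, and $\epsilon$ is nonincreasing in the shell.

In the core, $K=d\ln\tilde\epsilon/dh$ satisfies $0\le K\le(\tilde\epsilon+\tilde p)/\tilde p\le4$. Therefore

$$\dot\epsilon/\epsilon=(4-K)\dot a-KD\le0,$$

as claimed.

## VI. Conclusions

The test proposed in Ref. [4] can be carried out without knowing the EOS. By Eq. (2), an admissible star with $C\ge0.35$ implies $\beta<85$. One with $C\ge0.345$ implies $\beta<140$, and one with $C\ge1/3$ implies $\beta<3000$. For comparison, the heaviest star with the maximally stiff causal EOS has $C=0.354$ [4].

Equation (3) gives the limit of this test for the class of stars considered. Any compactness above $C_B$ bounds $\beta$, and the best possible bound grows as $(C-C_B)^{-3/2}$ near the threshold. At $C_B$ itself, Bondi's star has no growing scalar mode for any $\beta>0$. Even a causal EOS can reach $C=7/23\simeq0.304$ with $T\le0$, so the familiar value $0.27$ reflects the EOS families for which it was found. Equations (17) and (22) hold at every radius, and can be combined with any trusted model of the outer layers.

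Our results have several limits. The numbers in Eq. (2) are not optimal, and we have not evaluated $c_1$ or $c_2$. The stars that prove optimality have incompressible envelopes, and we have not examined their radial stability, so requiring causality or radial stability could lower the threshold. Rotation, scalarized solutions with nodes, and scalarized stars for nonquadratic coupling functions remain open.
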